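\documentclass{amsart}
\usepackage[top=1in,bottom=1in,left=1.3in,right=1.3in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Carry}{\mathsf{carry}}
\newcommand{\Load}{\mathsf{load}}
\newcommand{\Store}{\mathsf{store}}
\newcommand{\Finish}{\mathsf{finish}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\begin{document}

\title[Wielandt inequalities for nonnegative tensors]{Wielandt inequalities for nonnegative tensors and the complexity of strong primitivity}
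\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{15A69, 15B48, 05C50, 68Q17.}
\keywords{Nonnegative tensors, strongly primitive degree, Wielandt's bound, symmetric tensors, tree automata.}

\begin{abstract}
Wielandt's theorem states that if some power of a nonnegative $n\times n$ matrix is positive, then its power of exponent $(n-1)^2+1$ is positive. The corresponding problem for tensors, that of bounding the strongly primitive degree, was left open by You, Chen and Yuan. We show that for every order $m\ge 3$, the largest strongly primitive degree in dimension $n$ is $(1-o(1))2^n$. It is still $2^{n-O(\sqrt n)}$ for symmetric tensors of order three. We characterize strong primitivity by the existence of a potential for a control problem on trees, and we prove that deciding it is EXPTIME-complete.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

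\subsection{Motivations}
A nonnegative square matrix is primitive when one of its powers is positive. In dimension $n$, the least such exponent is at most $(n-1)^2+1$, and this bound of Wielandt \cite{Wie50} is attained. For symmetric matrices, the classical bound is $2n-2$.

Primitivity has two extensions to tensors. Chang, Pearson and Zhang \cite{CPZ11} call a nonnegative tensor $\cA$ primitive if an iterate of the associated polynomial map sends every nonzero nonnegative vector to a positive vector. Shao \cite{Sha13} defined an associative product of tensors, and showed that this amounts to the positivity of $n$ distinguished columns of some power $\cA^k$. He conjectured that the least such $k$ is polynomially bounded in $n$. Yuan, He and You \cite{YHY14} proved that it obeys Wielandt's bound, and they later determined all its possible values \cite{YHY14b}.

The second extension is the literal one: $\cA$ is \emph{strongly primitive} if all the entries of some power $\cA^k$ are positive \cite{YHY14b,YCY17}. The least such $k$ is the \emph{strongly primitive degree} $\eta(\cA)$. If $\cA$ describes a branching process with $n$ types, in which each individual has a fixed number of ordered children, then $\eta(\cA)$ is the first generation in which every configuration of types can descend from every ancestor. You, Chen and Yuan \cite{YCY17} treated the dimension $n=2$. For $n\ge3$, they left open the problem of bounding $\eta(\cA)$, for which Wielandt's bound is the natural candidate. They also asked for an algebraic or graph-theoretic characterization of strong primitivity.

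\subsection{Main results}
We answer both questions. Let $\eta(m,n)$ be the largest strongly primitive degree of a tensor of order $m$ and dimension $n$. Our main result, Theorem~\ref{thm:main}, shows that for all $m\ge3$ and $n\ge2$,
\[
\bigl(1-n\,2^{-\lfloor\sqrt n/5\rfloor}\bigr)\,2^n\le \eta(m,n)\le 2^n-2 .
\]
Thus the quadratic bound for matrices is replaced by $2^n$, with leading constant one, as soon as the order is three. Symmetry does not lower the exponential rate: symmetric tensors of order three can have degree $2^{n-O(\sqrt n)}$ (Theorem~\ref{thm:sym}). We also give a minimax characterization of strong primitivity and of the degree (Theorem~\ref{thm:char}). It involves all the subsets of the index set. No characterization can be checked in polynomial time, since strong primitivity is EXPTIME-complete, even for symmetric $0$--$1$ tensors of order three (Theorem~\ref{thm:exp}).

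The closest earlier results concern sets of matrices. Cohen and Sellers \cite{CS82} showed that if all long products from a set of nonnegative $n\times n$ matrices are positive, then so are those of length $2^n-2$, and that this is sharp. Our upper bound adapts their argument. Wu and Zhu \cite{WZ15} studied how many matrices are needed to attain this length. Encoding a binary counter by nonnegative matrices is also a known device, see for instance \cite{Ryz24}. For a set of matrices, the next factor is chosen from outside. For a single tensor, this choice must be made by a column of the previous power, so the tensor has to reproduce its own controls for about $2^n$ steps, and then lose them. Our contribution is to show that this can be done while wasting a vanishing fraction of the subsets. The hardness result rests on the complexity of the intersection problem for tree automata \cite{Sei94,Vea97}.

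\subsection{Organization of the paper}
The definitions are recalled in \S\ref{sec:def}. The characterization and the upper bound are proved in \S\ref{sec:char}. In \S\ref{sec:moves} we turn certain sets of matrices into a tensor of the same dimension. In \S\ref{sec:counter} we apply this to a counter which uses only $O(\sqrt n)$ matrices, and obtain the lower bound. Symmetric tensors are treated in \S\ref{sec:sym}, and complexity in \S\ref{sec:complexity}.

\section{Definitions of primitivity}\label{sec:def}

Let $V$ be a set of $n\ge2$ indices, and let $\cP$ be the family of its nonempty subsets. Let $\cA=[a_{i,i_1,\dots,i_r}]$ be a nonnegative tensor of order $m=r+1$ with indices in $V$. Following \cite{Sha13}, the power $\cA^k$ is the tensor of order $r^k+1$ defined as follows: $\cA^0$ is the identity matrix, and
\begin{equation}\label{eq:power}
(\cA^{k+1})_{i,\alpha_1,\dots,\alpha_r}=\sum_{i_1,\dots,i_r\in V}a_{i,i_1,\dots,i_r}\prod_{j=1}^r(\cA^k)_{i_j,\alpha_j},
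\qquad \alpha_1,\dots,\alpha_r\in V^{r^k}.
\end{equation}
A \emph{column} of a tensor is a vector obtained by fixing all the indices but the first. The tensor $\cA$ is \emph{primitive} if, for some $k$, the columns of $\cA^k$ indexed by the constant words $(j,\dots,j)$ are positive. It is \emph{strongly primitive} if $\cA^k>0$ for some $k$, and $\eta(\cA)$ is the least such $k$.

Only the supports of the columns matter. For $X_1,\dots,X_r\subseteq V$, set
\[
f(X_1,\dots,X_r):=\{i\in V\mid a_{i,i_1,\dots,i_r}>0\text{ for some }i_1\in X_1,\dots,i_r\in X_r\}.
\]
This map preserves unions in each argument, and so it is order preserving. Let $\cF_k$ be the family of supports of the columns of $\cA^k$. Then $\cF_0$ consists of the singletons, and \eqref{eq:power} gives
\[
\cF_{k+1}=\{f(X_1,\dots,X_r)\mid X_1,\dots,X_r\in\cF_k\}.
\]
Let $\cU_k$ be the family of subsets of $V$ which contain a member of $\cF_k$. We have $\cU_0=\cP$ and
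\begin{equation}\label{eq:U}
\cU_{k+1}=\{X\subseteq V\mid X\supseteq f(X_1,\dots,X_r)\text{ for some }X_1,\dots,X_r\in\cU_k\}.
\end{equation}
Moreover, $\cA^k>0$ if and only if $\cU_k=\{V\}$.

If $\cA$ has a zero column, then $\emptyset\in\cF_k$ for all $k\ge1$, and $\cA$ is not strongly primitive. Otherwise, $f$ maps $\cP^r$ to $\cP$.

\section{Minimax characterization of the strongly primitive degree}\label{sec:char}

Suppose that $\cA$ has no zero column. We call \emph{potential} a map $\varphi:\cP\to\N\cup\{\infty\}$, where $\N=\{0,1,\dots\}$, which is infinite at $V$ and only there, and which satisfies
\begin{equation}\label{eq:potential}
\varphi(f(X_1,\dots,X_r))\ge 1+\min_{j}\varphi(X_j)\qquad\text{for all }X_1,\dots,X_r\in\cP.
\end{equation}
We call \emph{trap} a nonempty family $\cS\subseteq\cP\setminus\{V\}$, each member of which contains a set $f(X_1,\dots,X_r)$ with $X_1,\dots,X_r\in\cS$.

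\begin{theorem}\label{thm:char}
Let $\cA$ be a nonnegative tensor of dimension $n$ with no zero column. The following are equivalent.
\begin{enumerate}
\item $\cA$ is strongly primitive.
\item There is a potential.
\item There is no trap.
\end{enumerate}
In this case, the minimum being taken over all potentials,
\begin{equation}\label{eq:minimax}
\eta(\cA)=1+\min_{\varphi}\ \max_{X\in\cP\setminus\{V\}}\varphi(X)\le 2^n-2.
\end{equation}
\end{theorem}

\begin{proof}
As there is no zero column, $\cU_1\subseteq\cP=\cU_0$. By \eqref{eq:U}, the sequence $(\cU_k)$ is nonincreasing, and it is constant as soon as two consecutive terms agree. All its terms contain $V$, and $|\cU_0|=2^n-1$. Hence it reaches its limit $\cU_\infty$ in at most $2^n-2$ steps. So (1) holds if and only if $\cU_\infty=\{V\}$, and then $\eta(\cA)\le2^n-2$.

By induction, a trap is contained in every $\cU_k$. Conversely, suppose that $\cS:=\cU_\infty\setminus\{V\}$ is nonempty. Each of its members contains a set $f(X_1,\dots,X_r)$ with $X_j\in\cU_\infty$. This remains true if each $X_j$ equal to $V$ is replaced by a member of $\cS$. Thus $\cS$ is a trap, and (1) is equivalent to (3).

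If (1) holds, then $\varphi(X):=\sup\{k\mid X\in\cU_k\}$ is a potential by \eqref{eq:U}, and its largest finite value is $\eta(\cA)-1$. Conversely, any potential satisfies $\varphi\ge k$ on $\cF_k$, by induction. Hence $\cF_k=\{V\}$ as soon as $k$ exceeds all the finite values of $\varphi$.
\end{proof}

\begin{rem}
The theorem has a control interpretation. A player places singletons at the leaves of the complete $r$-ary tree of depth $k$, and $f$ is applied at each inner node. The player wants the set at the root to be contained in a given set $X$. The potential built in the proof is the largest depth at which this is possible, and \eqref{eq:potential} is the corresponding dynamic programming inequality.
\end{rem}

\section{From products of matrices to powers of a tensor}\label{sec:moves}

We use Boolean matrices of a special form, which we describe by their action on $\cP$. A \emph{move} $M$ is given by a nonempty \emph{guard} $G\subseteq V$, a nonempty set $C\subseteq V$, a set $P\subseteq V\setminus G$, and an injection $\pi:P\to V\setminus C$ such that, for each $x\in P$, either $\pi(x)=x$ or $\pi(x)\notin P$. The move is \emph{legal} at $X\in\cP$ if $X\cap G=\emptyset$. We set
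\[
M(X):=\begin{cases}C\cup\pi(X\cap P)&\text{if $M$ is legal at $X$,}\\ V&\text{otherwise.}\end{cases}
\]
Note that $M(X)=\bigcup_{x\in X}M(\{x\})$ and $M(V)=V$. The restrictions on $\pi$ will only be used in \S\ref{sec:sym}.

Given moves $M_1,\dots,M_K$, a \emph{run} of length $T$ is a sequence $X_0,\dots,X_T$ in $\cP$ in which each set is obtained from the previous one by a legal move. The system of moves \emph{terminates} if the lengths of the runs are bounded.

The next result turns such a system into a tensor, without adding any index. The move $M_k$ is selected by a subset $B_k$ of $V$, and the last set of a run serves to reproduce the sets $B_k$.

\begin{proposition}\label{prop:internal}
Let $M_1,\dots,M_K$ be a terminating system of moves on $V$, and let $B_0,\dots,B_K$ be disjoint nonempty subsets of $V$. Assume the following.
\begin{enumerate}
\item There is a family $\cL\subseteq\cP$, closed under taking supersets and mapped into itself by every move, which contains $B_1,\dots,B_K$ but not $B_0$.
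\item There is a run of length $T$ which ends at $B_0$.
\end{enumerate}
Then, for every $m\ge3$, there is a strongly primitive $0$--$1$ tensor $\cA$ of order $m$, with indices in $V$, such that $\eta(\cA)\ge T+2$.
\end{proposition}

\begin{proof}
Let the column of $\cA$ indexed by $(y,z,i_3,\dots,i_r)$ be the indicator vector of
\[
\begin{cases}
M_k(\{y\})&\text{if $z\in B_k$ with $k\ge1$,}\\
B_k&\text{if $z\in B_0$ and $y\in B_k$ with $k\ge1$,}\\
V&\text{otherwise.}
\end{cases}
\]
No column is zero. On $\cP^r$, the map $f$ depends only on its first two arguments, and we write it $f(Y,Z)$. For $k\ge1$,
\begin{equation}\label{eq:select}
f(Y,B_k)=M_k(Y),\qquad f(B_k,B_0)=B_k.
\end{equation}

We first construct a potential. Let $\ell(X)$ be the largest length of a run starting from $X$, and let $H$ be the maximum of $\ell$. A sequence of moves which is legal from a set is legal from all its nonempty subsets, so $\ell$ is nonincreasing for inclusion. Put $\varphi(V):=\infty$ and
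\[
\varphi(X):=H-\ell(X)+(H+1)\mathbf{1}_{\cL}(X)\qquad\text{for }X\ne V.
\]
By (1), $\varphi$ is nondecreasing for inclusion, and $\varphi(M_k(Y))\ge\varphi(Y)+1$ for all $k$ and $Y$.

Let $Y,Z\in\cP$. If $Z\not\subseteq B_0$, then $f(Y,Z)$ contains some $M_k(Y)$, and so $\varphi(f(Y,Z))\ge\varphi(Y)+1$. If $Z\subseteq B_0$, then $Z\notin\cL$, whereas $f(Y,Z)$ contains some $B_k$ with $k\ge1$. Hence $\varphi(f(Y,Z))\ge H+1\ge\varphi(Z)+1$. Thus $\varphi$ is a potential, and $\cA$ is strongly primitive by Theorem~\ref{thm:char}.

Let now $X_0,\dots,X_T=B_0$ be a run. We claim that for $0\le t\le T+1$, the family $\cU_t$ contains $B_1,\dots,B_K$ and all the sets $X_j$ with $t\le j\le T$. This holds for $t=0$. If it holds for some $t\le T$, then $B_0=X_T\in\cU_t$, and the claim for $t+1$ follows from \eqref{eq:U} and \eqref{eq:select}. In particular, $\cU_{T+1}$ contains the proper subset $B_1$, so $\eta(\cA)\ge T+2$.
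\end{proof}

\begin{rem}
The run in Proposition~\ref{prop:internal} cannot visit any superset of $B_1,\dots,B_K$. If it is to visit almost all the subsets of $V$, these disjoint sets must be large, and so $K=o(n)$. The usual binary counter has one move for each of its $n$ bits, which is too many.
\end{rem}

\section{The largest strongly primitive degree}\label{sec:counter}

\subsection{A counter with few moves}\label{subsec:counter}
We let carries act only on the $O(\sqrt n)$ lowest bits. A higher group of bits is incremented by moving it to a low position, applying a carry there, and moving it back.

Let $n\ge400$, $s:=\lfloor\sqrt n/5\rfloor\ge4$ and $V:=\{0,\dots,n-1\}$. For $X\subseteq V$, write
\[
\val(X):=\sum_{i\in X}2^i,\qquad X_{>j}:=\{i\in X\mid i>j\}.
\]
Partition $V$ into consecutive intervals, listed in increasing order,
\[
\{0\},\ S,\ F,\ D_1,\ \dots,\ D_q,\qquad |S|=|D_a|=3s,\quad s\le|F|\le4s-1.
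\]
Cut each of $S,D_1,\dots,D_q$ into three intervals of length $s$, called \emph{blocks}. The interval $F$ is not a block. Let $\theta_a:D_a\to S$ be the increasing bijection; it maps blocks to blocks. Let $\Lambda(j)$ be the set of the minima of the blocks which lie entirely below $j$. Finally, fix a block $B_0\subseteq D_1$.

The moves are given in the following table, in which $1\le a\le q$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|l}
\text{move}&\text{guard}&\text{image of $X$, when legal}\\ \hline
\Carry_j,\ j\in\{0\}\cup S&\{j\}\cup\Lambda(j)&\{j\}\cup X_{>j}\\
\Carry_j,\ j\in F&\{j\}\cup\Lambda(j)&\{\min S,\,j\}\cup X_{>j}\\
\Load_a&\{\min F\}\cup\Lambda(\min D_a)&\{0\}\cup F\cup\{\min D_b\mid b<a\}\\
&&\quad{}\cup\theta_a(X\cap D_a)\cup\bigcup_{b>a}(X\cap D_b)\\
\Store_a&\{0\}\cup D_a&\{\min S\}\cup\theta_a^{-1}(X\cap S)\cup\bigcup_{b\ne a}(X\cap D_b)\\
\Finish&\Lambda(n)&B_0
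\end{array}
\]
Each of them has the form required in \S\ref{sec:moves}. Their number is $K=3s+|F|+2q+2\le 7s+2q+1$. Since $25s^2\le n\le7s+3sq$ and $s\ge4$, we have $q\ge(25s-7)/3\ge7s+2$. Therefore
\begin{equation}\label{eq:K}
K+1\le3q\le n/s.
\end{equation}

\begin{lemma}\label{lem:block}
If $X$ contains a block, then $\Finish$ is illegal at $X$, and the image of $X$ by any move contains a block.
\end{lemma}

\begin{proof}
Let $B\subseteq X$ be a block. Its minimum is in the guard of $\Finish$. The image by an illegal move is $V$, so we need only consider legal moves. If $\Carry_j$ is legal, then $B$ neither contains $j$ nor lies below $j$, so it is kept. If $\Load_a$ is legal, then $B$ does not lie below $D_a$, so it is kept or mapped to a block of $S$. If $\Store_a$ is legal, then $B$ is not in $D_a$, so it is kept or mapped to a block of $D_a$.
\end{proof}

\begin{lemma}\label{lem:terminate}
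This system of moves terminates.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:block}, a run uses $\Finish$ at most once. So it suffices to bound the length of the runs which do not use it. The image of a carry, a load or a store contains $0$ or meets $S$. After discarding the first move, we may assume that all the sets of the run have this property.

A legal carry increases $\val$. If $\Store_a$ is applied to a set $X$ of the run, then $0\notin X$, so $X$ meets $S$. The part in $D_a$ was empty and becomes nonempty, and the parts in the other $D_b$ are unchanged. Hence a store also increases $\val$.

Suppose now that $\Load_a$ is applied to $X$. The resulting set contains $\{0\}\cup F$, and it meets $D_b$ for all $b<a$. As long as the current set contains $F$, the loads and the carries at elements of $F$ are illegal. The other carries change nothing outside $\{0\}\cup S$. Since $0$ is present, the move which follows the load is a carry at an element of $S$, and it strictly increases the value of the part in $S$. Further carries at elements of $\{0\}\cup S$ do not decrease this value.

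After at most $2^n$ carries, either the run ends, or some $\Store_b$ is applied, giving a set $X'$. Its guard forces $b\ge a$. If $b=a$, then $\val(X'\cap D_a)>\val(X\cap D_a)$. If $b>a$, then $X\cap D_b=\emptyset$ and $X'\cap D_b\ne\emptyset$. In both cases $X'$ and $X$ agree above $D_b$, so $\val(X')>\val(X)$.

Thus the run splits into segments of length at most $2^n+2$, each of which, except possibly the last one, increases $\val$. There are at most $2^n$ segments.
\end{proof}

\subsection{A run through almost all subsets}
We call $X\subseteq V$ \emph{regular} if it contains no block, does not contain $F$, and meets each of $S,D_1,\dots,D_q$.

\begin{lemma}\label{lem:run}
There is a run which visits all the regular sets and ends at $B_0$. Its length is at least $(1-n2^{-s})2^n$.
\end{lemma}

\begin{proof}
Order the regular sets by $\val$. We show that each regular set $X$ is joined by a run to the next one. If $0\notin X$, the next regular set is $X\cup\{0\}=\Carry_0(X)$. So assume that $0\in X$.

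Let $I$ be a block or the interval $F$. We say that $I$ is \emph{saturated} if $X\cap I=I\setminus\{\min I\}$, which is the proper subset of $I$ of largest value. If all these intervals are saturated, then $X$ is the last regular set. In this case $\Finish$ is legal at $X$, and it leads to $B_0$.

Otherwise, let $I$ be the lowest one which is not saturated, and let $j:=\min(I\setminus X)$. Put
\[
X':=\{j\}\cup X_{>j}\cup\bigl\{\min J\bigm| J\in\{S,D_1,\dots,D_q\}\text{ lies entirely below }j\bigr\}.
\]
The set $X'\cap I$ is the successor of $X\cap I$ among the subsets of $I$. It differs from $I$, since $I$ is not saturated. It follows that $X'$ is regular. The part of $X$ below $I$ has the largest value allowed for a regular set, and the part of $X'$ below $I$ has the smallest value allowed by its other parts. So $X'$ is the next regular set.

If $I\subseteq S$ or $I=F$, then $\Carry_j$ is legal at $X$, because the blocks below $I$ are saturated, and its image is $X'$. If $I\subseteq D_a$, we apply successively
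\[
\Load_a,\qquad\Carry_{\theta_a(j)},\qquad\Store_a .
\]
The first move is legal because $F$ and the blocks below $D_a$ are saturated. The second is legal because $j\notin X$ and the blocks of $D_a$ below $I$ are saturated. The third is legal because the load has emptied $D_a$ and the carry has removed $0$. The resulting set is $X'$.

The run so obtained is at least as long as the number of regular sets. The proportion of subsets of $V$ which are not regular is at most
\[
3(q+1)2^{-s}+2^{-|F|}+(q+1)2^{-3s}\le(4q+5)2^{-s}\le n2^{-s}.\qedhere
\]
\end{proof}

We can now prove the main result.

\begin{theorem}[Wielandt inequality for tensors]\label{thm:main}
For all $m\ge3$ and $n\ge2$,
\[
\bigl(1-n\,2^{-\lfloor\sqrt n/5\rfloor}\bigr)\,2^n\le \eta(m,n)\le 2^n-2 .
\]
In particular, $\eta(m,n)/2^n\to1$ as $n\to\infty$, uniformly in $m\ge3$.
\end{theorem}

\begin{proof}
The upper bound is in \eqref{eq:minimax}. For $n<400$ the left-hand side is nonpositive, so let $n\ge400$, and consider the moves of \S\ref{subsec:counter}. They terminate by Lemma~\ref{lem:terminate}. By \eqref{eq:K}, we can choose distinct blocks $B_1,\dots,B_K$, all different from $B_0$.

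Let $\cL$ consist of the sets, other than $B_0$, which contain a block. This family is closed under taking supersets, since no proper subset of $B_0$ contains a block. Let $X\in\cL$. By Lemma~\ref{lem:block}, the image of $X$ by a move contains a block, and it is either $V$ or the image by a legal carry, load or store. So it meets $\{0\}\cup S$, and differs from $B_0$. Hence every move maps $\cL$ into itself. We conclude by Proposition~\ref{prop:internal} and Lemma~\ref{lem:run}.
\end{proof}

\section{The strongly primitive degree of symmetric tensors}\label{sec:sym}

\subsection{Rule tables}
A tensor is \emph{symmetric} if its entries are invariant under all permutations of the indices. Its columns cannot then be chosen independently. We shall prescribe only some of them, and use one additional index to mark all the others.

A \emph{rule table} on a finite set $W$ consists of a set $\Gamma$ of unordered pairs $\{y,z\}$ of elements of $W$, where $y=z$ is allowed, and of a nonempty set $g(y,z)=g(z,y)\subseteq W$ for each pair in $\Gamma$. It is \emph{consistent} if
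\begin{equation}\label{eq:consistent}
x\in g(y,z)\ \text{ and }\ \{x,z\}\in\Gamma\quad\Longrightarrow\quad y\in g(x,z).
\end{equation}
For nonempty $Y,Z\subseteq W$, we define $g(Y,Z):=\bigcup_{y\in Y,z\in Z}g(y,z)$ when all these pairs belong to $\Gamma$, and we leave it undefined otherwise. Let $\cG_0$ be the family of singletons of $W$, and let $\cG_{k+1}$ be the family of the defined sets $g(Y,Z)$ with $Y,Z\in\cG_k$.

\begin{lemma}\label{lem:table}
To a consistent rule table on $W$ one can associate, in polynomial time, a symmetric $0$--$1$ tensor $\cA$ of order three, with indices in $W\sqcup\{*\}$, having the following properties.
\begin{enumerate}
\item $\cA$ has no zero column, and $f(Y,Z)=g(Y,Z)$ whenever the latter is defined.
\item $\cA$ is strongly primitive if and only if $\cG_k=\emptyset$ for some $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
If no two entries of the triple $(x,y,z)$ form a pair of $\Gamma$, put $a_{x,y,z}=1$. If $\{y,z\}\in\Gamma$, put $a_{x,y,z}=1$ if $x\in g(y,z)$ and $a_{x,y,z}=0$ otherwise, and extend by symmetry. This is unambiguous by \eqref{eq:consistent}.

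The column indexed by a pair of $\Gamma$ has support $g(y,z)$. The support of every other column contains $*$. This gives (1), and shows by induction that $\cG_k$ is the family of the members of $\cF_k$ which do not contain $*$. Hence $\cA^k>0$ implies $\cG_k=\emptyset$. Conversely, if $\cG_k=\emptyset$, then $\cA^{k+1}>0$, because the column indexed by $(*,*)$ is positive.
\end{proof}

In the tables below, $\Gamma$ consists exactly of the pairs for which a rule is listed. Each table has a set of elements called \emph{selectors}, and two further elements $u$ and $w$, with the \emph{common rules}
\begin{equation}\label{eq:common}
g(w,w)=\{u\},\qquad g(b,w)=\{b\}\quad\text{for every selector }b.
\end{equation}
No other pair of $\Gamma$ contains $w$, and no pair $\{b,b\}$ is in $\Gamma$. So the rules \eqref{eq:common} satisfy \eqref{eq:consistent}. No other rule produces $u$ or a selector. Consequently, if $\{w\}\notin\cG_k$, then $\{u\}$ and the singletons of the selectors are not in $\cG_{k+1}$.

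\begin{example}\label{ex:small}
Take elements $x_0,\dots,x_{d-1}$ and selectors $b_0,\dots,b_{d-1}$. Add to \eqref{eq:common} the rules
\[
g(x_i,b_j)=\{x_j\}\ \ (i<j),\qquad g(x_i,b_j)=\{x_i,x_j\}\ \ (i>j),\qquad g(x_i,u)=\{w\}.
\]
This table is consistent. Read a set of elements $x_i$ as a binary number. Each application of a selector increases this number, so these sets eventually disappear from $\cG_k$. Then $\{w\}$ disappears, and at the next step $\cG_k$ is empty.

On the other hand, the selectors allow one to count from $1$ to $2^d-1$. By induction, for $k\le2^d-1$, the family $\cU_k$ contains $\{u\}$, $\{w\}$, each $\{b_j\}$, and the sets representing the numbers larger than $k$. Hence $\{b_0\}\in\cU_{2^d}$. We obtain a symmetric tensor of dimension $2d+3$ with $2^d<\eta(\cA)<\infty$. For $d=9$, the dimension is $21$ and $\eta(\cA)>512$, whereas Wielandt's bound is $401$.
\end{example}

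\subsection{Simulation of a system of moves}
The counter of \S\ref{sec:counter} raises the exponent $n/2$ of this example to $n-O(\sqrt n)$.

\begin{theorem}\label{thm:sym}
There is a constant $c$ such that, for every $n\ge2$, some strongly primitive symmetric $0$--$1$ tensor $\cA$ of order three and dimension $n$ satisfies $\eta(\cA)\ge2^{n-c\sqrt n}$.
\end{theorem}

\begin{proof}
Let $M_1,\dots,M_K$ be a terminating system on a set $V_0$, with a run of length $T$, and let $M_k$ be given by $G_k,C_k,P_k,\pi_k$. Let $W_0$ consist of $V_0$ and of new elements $p_0$ and $p_k,p_k'$ for $1\le k\le K$, called \emph{phases}. Take $3K$ selectors $b_{k,1},b_{k,2},b_{k,3}$. Add to \eqref{eq:common} the rules
\begin{align*}
g(y,b_{k,1})&=\{p_k\}\cup(\{y\}\cap P_k)&&\text{for }y\in(V_0\setminus G_k)\cup\{p_0\},\\
g(y,b_{k,2})&=\{p_k'\}\cup\pi_k(\{y\}\cap P_k)&&\text{for }y\in P_k\cup\{p_k\},\\
g(y,b_{k,3})&=\{p_0\}\cup C_k\cup(\{y\}\cap V_0)&&\text{for }y\in\pi_k(P_k)\cup\{p_k'\},\\
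g(y,u)&=\{w\}&&\text{for }y\in W_0.
\end{align*}
In the first three rules, if $x\in g(y,b)$ and $x\ne y$, then $\{x,b\}\notin\Gamma$, by the restrictions on $\pi_k$ in the definition of a move. Moreover, $\Gamma$ contains no pair of elements of $W_0$, no pair $\{w,y\}$ with $y\in W_0$, and not the pair $\{w,u\}$. So the table is consistent. Let $\cA$ be the tensor of Lemma~\ref{lem:table}. Its dimension is $|V_0|+5K+4$.

Every member of $\cG_t$ is a singleton or a subset of $W_0$. A subset of $W_0$ in $\cG_t$ is obtained from a singleton by applying $t$ selectors in succession. After the first application, the current set contains exactly one phase. From then on, $b_{k,1}$ can only be followed by $b_{k,2}$, this one by $b_{k,3}$, and this one by some $b_{k',1}$. So after at most three applications the set is $\{p_0\}\cup X$ with $\emptyset\ne X\subseteq V_0$. The selectors $b_{k,1},b_{k,2},b_{k,3}$ can be applied to such a set if and only if $M_k$ is legal at $X$, and they give $\{p_0\}\cup M_k(X)$.

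As the system terminates, $\cG_t$ contains no subset of $W_0$ for all large $t$. For these $t$, we have $\{w\}\notin\cG_{t+1}$, and so $\cG_{t+2}=\emptyset$. Hence $\cA$ is strongly primitive.

The run of length $T$ lifts to a sequence $Y_0,\dots,Y_{3T}$ of subsets of $W_0$, each obtained from the previous one by a selector. We also have $g(Y_{3T},\{u\})=\{w\}$. By induction on $t\le3T$, the family $\cU_t$ contains $\{u\}$, $\{w\}$, the singletons of the selectors, and the sets $Y_j$ with $j\ge t$. Thus $\eta(\cA)>3T$.

Adding to the table elements which occur in no rule does not affect these conclusions, so they hold in every dimension $n\ge|V_0|+5K+4$. Take the system of \S\ref{subsec:counter} on $n_0$ elements. Then $K=O(\sqrt{n_0})$ by \eqref{eq:K}, and $T\ge2^{n_0-1}$ for large $n_0$ by Lemma~\ref{lem:run}. For large $n$ we can therefore choose $n_0=n-O(\sqrt n)$. The remaining values of $n$ are covered by the all-ones tensor, after increasing $c$.
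\end{proof}

\begin{rem}
Theorem~\ref{thm:main} determines $\eta(m,n)$ asymptotically, but not exactly. We do not know whether the value $2^n-2$ is attained for large $n$, nor whether the symmetric tensors reach a constant fraction of $2^n$.
\end{rem}

\section{Complexity of strong primitivity}\label{sec:complexity}

Primitivity can be decided in polynomial time: by the bound of \cite{YHY14}, it suffices to iterate $X\mapsto f(X,\dots,X)$ at most $(n-1)^2+1$ times from each singleton. We show that strong primitivity behaves quite differently.

We use the following \emph{intersection problem}. The input consists of disjoint finite sets $Q_1,\dots,Q_p$, each with a binary operation $\circ$ and a subset $E_i\subseteq Q_i$, and of tuples $\gamma_1,\dots,\gamma_L\in Q_1\times\dots\times Q_p$. A tuple is \emph{generated} if it is obtained from $\gamma_1,\dots,\gamma_L$ by repeated coordinatewise products. The question is whether some generated tuple lies in $E_1\times\dots\times E_p$.

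This is the problem of deciding whether given deterministic bottom-up tree automata accept a common tree, which is EXPTIME-complete \cite{Sei94,Vea97}. We have stated it for signatures made of constants and of one binary symbol. The general case reduces to this one in the standard way: write $\sigma(t_1,\dots,t_k)$ as $(\cdots(\sigma\circ t_1)\circ\cdots)\circ t_k$, and add to each automaton a sink and one state for each proper prefix of the left-hand side of a transition.

\begin{theorem}\label{thm:exp}
For every fixed $m\ge3$, deciding whether a $0$--$1$ tensor of order $m$ is strongly primitive is EXPTIME-complete. For $m=3$, this remains true for symmetric tensors. In particular, these problems cannot be solved in polynomial time.
\end{theorem}

\begin{proof}
After testing for a zero column, we can compute $\cU_{2^n-2}$ from \eqref{eq:U} in time $2^{O(mn)}$. So the problem is in EXPTIME by Theorem~\ref{thm:char}. Appending indices on which the entries do not depend leaves the families $\cF_k$ unchanged when there is no zero column. Hence it suffices to prove hardness for the tensors of Lemma~\ref{lem:table}. As EXPTIME is closed under complement, it is enough to build, from an instance of the intersection problem, a consistent table whose tensor is strongly primitive if and only if the answer is negative.

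Let $Q:=Q_1\cup\dots\cup Q_p$, and identify a tuple with the set of its coordinates. Let $h$ be the least integer with $2^h>\prod_i|Q_i|$. Take new elements $x_0,\dots,x_{h-1}$, which will serve as a clock, and put
\[
N:=\{x_0,\dots,x_{h-1}\},\qquad D:=Q\cup N,\qquad \tau(X):=\sum_{x_i\in X}2^i\quad(X\subseteq D).
\]
Take three disjoint copies $D^i=\{y^i\mid y\in D\}$ of $D$, for $i=1,2,3$, and one more element $o$. The selectors are $b_0,\dots,b_{h-1}$, $d_1,d_2,d_3$ and $e_0,\dots,e_L$. Add to \eqref{eq:common} the following rules, in which $y,z\in D$:
\begin{align*}
g(e_0,e_l)&=\gamma_l&&\text{for }1\le l\le L,\\
g(y,d_i)&=\{y^i\}&&\text{for }i=1,2,3,\\
g(y^1,z^2)&=\{o,(y\circ z)^3\}&&\text{if $y,z$ lie in the same $Q_i$,}\\
g(y^1,z^2)&=\{o\}\cup\{x^3\mid x\in\{y,z\}\cap N\}&&\text{otherwise,}\\
g(y^3,b_j)&=\{x_j,y\}&&\text{if $y\in Q$, or $y=x_i$ with $i>j$,}\\
g(v,b_j)&=\{x_j\}&&\text{if $v=o$, or $v=x_i^3$ with $i<j$,}\\
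g(y,u)&=\{w\}&&\text{if }y\in N\cup E_1\cup\dots\cup E_p.
\end{align*}
In each of these rules, no element of the image forms a pair of $\Gamma$ with one of the two arguments. So the table is consistent. It is built in polynomial time.

Suppose that the answer is positive. Let $R_0:=\{\gamma_1,\dots,\gamma_L\}$ and $R_{t+1}:=R_t\cup(R_t\circ R_t)$. By the choice of $h$, every generated tuple lies in $R_{2^h-1}$. For $t<2^h$ and $\gamma\in R_t$, let $X(\gamma,t)$ be the set $X\subseteq D$ with $X\cap Q=\gamma$ and $\tau(X)=t$.

The sets $X(\gamma,0)$ are produced by the first rule. Let $t+1<2^h$, and let $j$ be the position of the lowest zero bit of $t$. Applying $d_3$ and then $b_j$ to $X(\gamma,t)$ gives $X(\gamma,t+1)$. Applying $d_1$ to $X(\gamma,t)$ and $d_2$ to $X(\gamma',t)$, combining the two results, and applying $b_j$, gives $X(\gamma\circ\gamma',t+1)$. Finally, $\{w\}=g(X(\gamma,2^h-1),\{u\})$ for a generated tuple $\gamma\in E_1\times\dots\times E_p$. Therefore the sets $X(\gamma,t)$, the intermediate sets just used, $\{u\}$, $\{w\}$ and the singletons of the selectors form a trap. By Theorem~\ref{thm:char}, the tensor is not strongly primitive.

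Suppose now that the answer is negative. By induction, each member of $\cG_t$ is a singleton, or a subset of one of the sets $D$, $D^1$, $D^2$, $D^3\cup\{o\}$. We claim that
\begin{equation}\label{eq:sound}
X\in\cG_t,\quad X\subseteq D,\quad t>3\tau(X)\quad\Longrightarrow\quad X\cap Q\text{ is a generated tuple.}
\end{equation}
We argue by induction on $\tau(X)$. As $t\ge1$, either $X$ is some $\gamma_l$, or $X=g(X',\{b_j\})$ with $X'\in\cG_{t-1}$ and $X'\subseteq D^3\cup\{o\}$. In the second case, $\tau(X)\ge1$ and $t\ge4$. Then $X'$ is either the copy $Y^3$ of a set $Y\subseteq D$ in $\cG_{t-2}$, or it equals $g(Y^1,Z^2)$ for sets $Y,Z\subseteq D$ in $\cG_{t-3}$. The clock of $X'$ contains those of $Y$ and $Z$, and $b_j$ strictly increases its value. So $\tau(Y)$ and $\tau(Z)$ are at most $\tau(X)-1$, and the induction hypothesis applies to $Y$ and $Z$. Since $X\cap Q$ equals $Y\cap Q$ or $(Y\cap Q)\circ(Z\cap Q)$, this proves \eqref{eq:sound}.

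Let $t>3\cdot2^h$. By \eqref{eq:sound}, $g(X,\{u\})$ is undefined for every $X\in\cG_t$, and so $\{w\}\notin\cG_{t+1}$. Hence $\{u\}$ and the singletons of the selectors are absent from $\cG_{t+2}$. The subsets of $D$, $D^1$ and $D^2$ are then absent from $\cG_{t+3}$, and those of $D^3\cup\{o\}$ from $\cG_{t+4}$. This holds for all such $t$, so $\cG_k$ is eventually empty. By Lemma~\ref{lem:table}, the tensor is strongly primitive.

The last assertion follows from the time hierarchy theorem.
\end{proof}

\end{document}
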